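\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section} \numberwithin{theorem}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\Ea}{E_{\al}}
\newcommand{\Ga}{G_{\al}}

\begin{document}
\title[The gap theorem for $\al$-harmonic maps]{A short proof of the gap theorem \\
for $\al$-harmonic maps between two-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lamm, Malchiodi and Micallef proved that, for $\al$ close to $1$, an
$\al$-harmonic map from $S^2$ to $S^2$ of degree $\pm1$ is an isometry if its
$\al$-energy lies a fixed amount below $8^{\al}2\pi$. We give a short proof,
based on the compactness theorem of Sacks and Uhlenbeck, a balancing identity
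and the Bochner formula. It needs neither an energy identity nor a
linearization of the equation.
\end{abstract}

\maketitle

\section{Introduction}

Let $S^2$ be the unit sphere in $\R^3$. A smooth map $u\colon S^2\to S^2$ has
\emph{energy density} $e=e(u)=\frac12|du|^2$ and \emph{Jacobian} $J=J(u)$, with
$|J|\leqslant e$. Its \emph{Dirichlet energy} and its \emph{degree} are
\[
 E(u)=\int e,\qquad \deg(u)=\frac1{4\pi}\int J .
\]
(Integrals are taken with respect to area, and over $S^2$ unless otherwise
indicated.) If $u$ is harmonic, the Bochner formula gives
$\int e\leqslant\int e^2$, so a harmonic map with $e<1$ everywhere is constant.
The purpose of this note is to show that an argument of the same kind settles
the most delicate step in a gap theorem for $\al$-harmonic maps.

These maps were introduced by Sacks and Uhlenbeck \cite{su} to overcome the lack
of compactness of $E$. They are the critical points in $W^{1,2\al}(S^2,S^2)$,
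$\al>1$, of
\[
 \Ea(u):=\frac12\int(2+|du|^2)^{\al}=2^{\al-1}\int(1+e)^{\al},
\]
which agrees with the functional in \cite{su} up to scaling. They are smooth, and
their tension field $\tau=\Delta u+|du|^2u$ satisfies
\begin{equation}\label{EL}
 \tau=-(\al-1)\,\frac{du(\nabla e)}{1+e}.
\end{equation}
Every M\"obius map minimizes $E$ in degree one, but only the rotations minimize
$\Ea$. Lamm, Malchiodi and Micallef \cite{lmm1} showed that, for $\al$ close to
$1$, the rotations are also the only critical points of degree one with
$\Ea\leqslant4^{\al}2\pi+\ep$, where $\ep>0$ is a small constant. They then
enlarged the range of energies as follows.

\begin{theorem}\label{t:gap} (\cite[Theorem 1.4]{lmm2})
For every $\eta>0$ there is $\overline{\al}>1$ with the following property. If
$1<\al\leqslant\overline{\al}$ and $u\colon S^2\to S^2$ is an $\al$-harmonic map
of degree $\pm1$ with $\Ea(u)\leqslant 8^{\al}2\pi-\eta$, then $u(x)=Rx$ for some
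$R\in O(3)$.
\end{theorem}

The proof in \cite{lmm2} uses the energy identity of Li and Zhu \cite{lizhu} and
the decomposition of the degree in \cite{dk} to reduce the statement to the
theorem of \cite{lmm1}. That theorem rests in turn on a finite-dimensional
reduction along the M\"obius group, with estimates uniform in the dilation
parameter. Related results for a fourth order energy and for domains of positive
genus are in \cite{hlm} and \cite{sharp}.

The closest work to ours is that of Gao and Zhu \cite{gz}, who prove that every
$\al$-harmonic \emph{diffeomorphism} of $S^2$ is an isometry. Their argument for
$\al$ near $1$ (see the outline in \cite[\S1.4]{gz}) also offers a route to
Theorem \ref{t:gap}. It has three steps.
\begin{enumerate}
\item By the energy identity of \cite{lizhu} and the splitting of the degree, the
limit as $\al\searrow1$ has just one non-constant component.
\item A balancing identity shows that this component is not a bubble, and then
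that it is a rotation.
\item The maps themselves are rotations. The difficulty is that the Hessian of
$\Ea$ degenerates along the dilations as $\al\searrow1$. It is overcome by
applying the linearized balancing identity to normalized displacement fields.
\end{enumerate}

We keep step (2), which Gianocca \cite{gia} had used earlier for the
Ginzburg--Landau energy, and we replace the other two. For step (1), Fatou's lemma
is enough if it is applied separately to the holomorphic and antiholomorphic
parts of the energy. This splitting is classical; see \cite{top} for its use in
bubbling analysis. It makes it unnecessary to know whether energy or degree is
lost in the limit. Step (3) is replaced by a direct integral estimate for a single
map, which gives the following.

\begin{theorem}\label{t:pinch}
Let $1<\al\leqslant\frac43$. An $\al$-harmonic map $u\colon S^2\to S^2$ with
$\frac{19}{20}\leqslant J\leqslant e\leqslant\frac{21}{20}$ everywhere is a
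rotation.
\end{theorem}

This statement is contained in the theorem of Gao and Zhu; our contribution is
its proof. The Bochner formula bounds $\int|\nabla e|^2$ from above by about
$4\int(e-m)^2$, where $m$ is the mean of $e$. The balancing identity bounds it
from below by about $6\int(e-m)^2$, because $6$ is the second positive eigenvalue
of $S^2$. Hence $e$ is constant. Since $u$ is never compared with another map, no
nearby rotation or M\"obius map has to be chosen. A similar use of balancing and
of the eigenvalue $6$ appears in the work of Chang and Yang \cite{cy} on the
Moser--Trudinger--Onofri inequality.

\section{Proof of Theorem \ref{t:gap}}

\subsection{The balancing identity.}
For $\al\geqslant1$ and $t\geqslant0$ let
\[
 \Ga(t):=\int_0^t s(1+s)^{\al-2}\,ds .
\]
Its derivative $\frac{t}{1+t}(1+t)^{\al-1}$ is increasing and is positive for
$t>0$, so $\Ga$ is convex and strictly increasing. Moreover $\Ga\geqslant G_1$,
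and $\Ga\to G_1$ locally uniformly as $\al\searrow1$.

The next identity is of Kazdan--Warner type \cite{kw}. It is implicit in
\cite[\S5]{lmm1} and is used in \cite{gz}; we include its proof.

\begin{proposition}\label{p:bal}
If $\al>1$ and $u\colon S^2\to S^2$ is $\al$-harmonic, then
\begin{equation}\label{bal}
 \int \Ga(e)\,(a\cdot x)=0\qquad\text{for every }a\in\R^3 .
\end{equation}
\end{proposition}

\begin{proof}
Let $\ell(x)=a\cdot x$ and let $\varphi_t$ be the flow of $X=\nabla\ell$. Since
$\nabla_YX=-\ell\,Y$ for every tangent vector $Y$, we have
\[
 \operatorname{div}X=-2\ell,\qquad
 \frac{d}{dt}\Big|_{t=0}e(u\circ\varphi_t)=X(e)-2\ell e .
\]
Put $F(t)=(1+t)^{\al}$. As $u$ is critical,
\[
 0=\int F'(e)\big(X(e)-2\ell e\big)
  =\int \big(X(F(e))-2\ell eF'(e)\big)
  =2\int\big(F(e)-eF'(e)\big)\ell .
\]
Now $F(t)-tF'(t)=1-\al(\al-1)\Ga(t)$, because both sides equal $1$ at $t=0$ and
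have derivative $-tF''(t)$. Since $\int\ell=0$ and $\al>1$, we obtain \eqref{bal}.
\end{proof}

\subsection{The limit has at most one non-constant component.}
We use two classical results. The first, due to Wood and Lemaire (see
\cite[(11.5)]{el}), is that a harmonic map from $S^2$ to $S^2$ is holomorphic or
antiholomorphic. The second is the following; see Theorem 4.4 and the proof of
Theorem 4.6 in \cite{su}.

\begin{theorem}\label{t:su} (\cite{su})
Let $\al_k\searrow1$ and let $u_k\colon S^2\to S^2$ be $\al_k$-harmonic, with
$E_{\al_k}(u_k)$ bounded. After passing to a subsequence, there are a finite,
possibly empty, set $\Sigma\subset S^2$ and a smooth harmonic map
$u_\infty\colon S^2\to S^2$ such that $u_k\to u_\infty$ in
$C^1_{\rm loc}(S^2\setminus\Sigma)$. Moreover, in a holomorphic coordinate centred
at any $p\in\Sigma$, there are $z_k\to0$ and $r_k\searrow0$ such that the maps
$z\mapsto u_k(z_k+r_kz)$ converge in $C^1_{\rm loc}(\C)$ to the restriction of a
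non-constant smooth harmonic map $\omega_p\colon\C\cup\{\infty\}\to S^2$.
\end{theorem}

Suppose that Theorem \ref{t:gap} fails for some $\eta>0$. After composing with a
reflection if necessary, we find $\al_k\searrow1$ and $\al_k$-harmonic maps $u_k$
of degree one, none of them a rotation, such that
\[
 4\pi+E(u_k)\leqslant E_{\al_k}(u_k)\leqslant 8^{\al_k}2\pi-\eta .
\]
In particular $\limsup E(u_k)<12\pi$. We pass to the subsequence given by Theorem
\ref{t:su}. Define
\[
 E^{\pm}(v):=\frac12\int\big(e(v)\pm J(v)\big)=\frac12E(v)\pm2\pi\deg(v).
\]
The integrands are non-negative, and their integrals are invariant under
holomorphic changes of variable. Fix a compact subset of $S^2\setminus\Sigma$ and
a number $\rho>0$. For large $k$, this set and the discs
$\{|z-z_k|\leqslant\rho r_k\}$, one for each $p\in\Sigma$, are pairwise disjoint.
We integrate over their union, let $k\to\infty$, and then let the compact set
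exhaust $S^2\setminus\Sigma$ and $\rho\to\infty$. This gives
\begin{align}
 E^-(u_\infty)+\sum_{p\in\Sigma}E^-(\omega_p)
   &\leqslant\liminf_{k\to\infty}E^-(u_k)<4\pi,\label{minus}\\
 E^+(u_\infty)+\sum_{p\in\Sigma}E^+(\omega_p)
   &\leqslant\liminf_{k\to\infty}E^+(u_k)<8\pi.\label{plus}
\end{align}
A non-constant antiholomorphic map has $E^-=4\pi|\deg|\geqslant4\pi$, so by
\eqref{minus} the maps $u_\infty$ and $\omega_p$ are all holomorphic. A
non-constant holomorphic map has $E^+\geqslant4\pi$, so by \eqref{plus} at most one
of them is non-constant. Therefore either $\Sigma=\{p\}$ and $u_\infty$ is
constant, or $\Sigma$ is empty.

\subsection{Completion of the proof of Theorem \ref{t:gap}.}
Write $g_k:=G_{\al_k}(e(u_k))\geqslant0$. The mean of $e(u_k)$ is at least
$\deg(u_k)=1$, so Jensen's inequality gives $\int g_k\geqslant4\pi G_1(1)>0$.

If $\Sigma=\{p\}$ and $u_\infty$ is constant, then $g_k\to0$ uniformly on
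$K:=\{x\in S^2: p\cdot x\leqslant\frac12\}$. By \eqref{bal},
\[
 0=\int g_k\,(p\cdot x)\geqslant\frac12\int g_k-\frac32\int_Kg_k
  \geqslant2\pi G_1(1)-o(1),
\]
which is impossible.

Thus $\Sigma$ is empty and $u_k\to u_\infty$ in $C^1(S^2)$. The limit is
holomorphic of degree one, that is, a M\"obius map. Up to rotations of the domain
and the target it is a dilation $z\mapsto\lambda z$ with $\lambda\geqslant1$.
Hence, for $s=\log\lambda$ and some $q\in S^2$,
\[
 J(u_\infty)=e(u_\infty)=\big(\cosh s-(q\cdot x)\sinh s\big)^{-2}.
\]
Passing to the limit in \eqref{bal} gives $\int G_1(e(u_\infty))\,(q\cdot x)=0$.
If $s>0$, then $G_1(e(u_\infty))$ is a strictly increasing function of
$q\cdot x$, and pairing $x$ with $-x$ shows that this integral is positive. So
$s=0$, and both $e(u_k)$ and $J(u_k)$ converge uniformly to $1$. By Theorem
\ref{t:pinch}, which is proved in the next section, $u_k$ is a rotation for large
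$k$. This contradiction proves Theorem \ref{t:gap}. \qed

\section{Proof of Theorem \ref{t:pinch}}

Let $u$ be as in Theorem \ref{t:pinch}. Its degree is an integer in
$I:=[\frac{19}{20},\frac{21}{20}]$, so $\int J=4\pi$. Let
$m:=\frac1{4\pi}\int e\in I$. From the previous section we need only the function
$\Ga$ and Proposition \ref{p:bal}.

\subsection{A lower bound for $\int|\nabla e|^2$.}
Choose $c\in I$ such that $\Ga(c)$ is the mean of $\Ga(e)$. By \eqref{bal}, the
function $\Ga(e)-\Ga(c)$ is orthogonal to $1,x_1,x_2,x_3$. These span the
eigenspaces of $-\Delta$ for the eigenvalues $0$ and $2$, and the next eigenvalue
is $6$. Since $\Ga'$ is positive and increasing on $I$, it follows that
\[
 6\,\Ga'(\tfrac{19}{20})^2\int(e-c)^2
 \leqslant6\int\big(\Ga(e)-\Ga(c)\big)^2
 \leqslant\int|\nabla \Ga(e)|^2
 \leqslant \Ga'(\tfrac{21}{20})^2\int|\nabla e|^2 .
\]
The function $\Ga'(t)/t=(1+t)^{\al-2}$ is decreasing, so
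$\Ga'(\frac{19}{20})\geqslant\frac{19}{21}\Ga'(\frac{21}{20})$. Also
$\int(e-c)^2\geqslant\int(e-m)^2$. Hence
\begin{equation}\label{lower}
 \int|\nabla e|^2\geqslant6\Big(\frac{19}{21}\Big)^2\int(e-m)^2 .
\end{equation}

\subsection{An upper bound for $\int|\nabla e|^2$.}
Let $\nabla du$ be the covariant derivative of $du$ as a section of
$T^*S^2\otimes u^*TS^2$, so that $\tau$ is its trace. For any smooth map between
unit two-spheres, the Bochner formula of Eells and Sampson \cite{es} reads
\[
 \Delta e=|\nabla du|^2+\langle\nabla\tau,du\rangle+2e-2J^2 .
\]
After integration by parts this becomes
\begin{equation}\label{bochner}
 \int\big(|\nabla du|^2-|\tau|^2\big)=2\int(J^2-e).
\end{equation}
On the left-hand side, $\nabla e=\langle\nabla du,du\rangle$ gives
$|\nabla e|^2\leqslant2e\,|\nabla du|^2$, and \eqref{EL} gives
\[
 |\tau|^2\leqslant(\al-1)^2\frac{2e}{(1+e)^2}|\nabla e|^2
 \leqslant\frac{(\al-1)^2}{2}|\nabla e|^2 .
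\]
As $e\leqslant\frac{21}{20}$ and $0<\al-1\leqslant\frac13$, we get
\[
 2\big(|\nabla du|^2-|\tau|^2\big)
 \geqslant\Big(\frac{20}{21}-\frac19\Big)|\nabla e|^2
 \geqslant\frac56|\nabla e|^2 .
\]
On the right-hand side, $\int e=4\pi m$ and $\int J=4\pi$ give, upon expanding,
\[
 \int(J^2-e)=\int(e-m)^2-\int(e-J)(e+J-m).
\]
Here $e-J\geqslant0$ and $e+J-m\geqslant\frac{17}{20}>\frac34$. Therefore
\eqref{bochner} implies
\begin{equation}\label{upper}
 \frac56\int|\nabla e|^2+3\int(e-J)\leqslant4\int(e-m)^2 .
\end{equation}

\subsection{Completion of the proof of Theorem \ref{t:pinch}.}
We insert \eqref{lower} into \eqref{upper}. Since
$5(\frac{19}{21})^2-4=\frac{41}{441}$, the result is
\[
 \frac{41}{441}\int(e-m)^2+3\int(e-J)\leqslant0 .
\]
Both integrands are non-negative, so $J\equiv e\equiv m$, and $m=1$ because
$\int J=4\pi$. The equalities $e=J=1$ say that $du$ is an orientation-preserving
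linear isometry at every point. Hence $u$ is a rotation. \qed

\begin{remark}
Theorem \ref{t:pinch} fails for $\al=1$, as the dilations close to the identity
show, and yet its constants do not deteriorate as $\al\searrow1$. The reason is
that the strict inequality $\al>1$ is used only once, to cancel the factor
$\al-1$ from an exact identity in the proof of Proposition \ref{p:bal}.
\end{remark}

\end{document}
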